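\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Roots}{\mathrm{Roots}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\DIW}[1]{\Z_\ge^{#1}}
\newcommand{\Pa}[1]{\mathcal{P}^{#1}}
\newcommand{\coeff}{{\Big|}}
\newcommand{\br}[1]{\langle\,#1\,\rangle}

\begin{document}
\title{The Cauchy identity and compositions of
Hall-Littlewood vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\pagestyle{plain}

\section{Introduction}

The generalized Kostka polynomials of \cite{SW} are graded multiplicities
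in Euler characteristics of modules supported on closures of nilpotent
conjugacy classes. Shimozono and Zabrocki \cite{SZ} realized them by
operators $H_v$ on symmetric functions. These are indexed by integer
vectors $v$ and extend Garsia's form \cite{G} of Jing's vertex operator
\cite{J}.

The main results of \cite{SZ} are of two kinds. The first is that the
generalized Kostka polynomials are the coefficients in the unique expansion
of a composition of these operators \cite[Propositions 6 and 7]{SZ}.
The second consists of three theorems on the $\Z[q]$-span $\GGG(k,n)$ of the
compositions $H_\mu H_\nu$ with $\mu\in\Z^k$ and $\nu\in\Z^n$
\cite[Theorems 8--10]{SZ}: dominant weights suffice to span it, it grows as
$k$ and $n$ move toward each other, and it is symmetric in $k$ and $n$.
Analogues for Grothendieck groups were obtained geometrically in
\cite{KKSW}. We give short proofs of all these results, over $\Z[q]$,
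assuming only elementary facts about Schur functions.

In \cite{SZ} the three theorems come from a commutation relation in four
sets of variables, each by its own rewriting procedure and termination
argument. Our main observation is that two of them need no rewriting.
The composition $H_\mu H_\nu$ is governed by a product over a $k\times n$
rectangle of roots. By the Cauchy identity this rectangle may be cut down to
its corner square of side $\min(k,n)$. The square fits inside the transposed
rectangle and inside every more balanced one, so one closed formula gives
both theorems. The remaining theorem follows from the vanishing of a single
symmetric series. Uniqueness of the expansion, proved in \cite{SZ} with
skewing operators and the Littlewood-Richardson rule, is obtained here
directly from the definition.

Several ingredients are not new. The normal ordering in the proof of
Theorem \ref{th:kostka} is the calculation of \cite{SZ}, and the proof of
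Theorem \ref{th:dom} streamlines theirs, exchanging the same two variables.
Our bracket notation is a form of the raising operator calculus; compare the
Catalan operators of \cite{BMPS}. Expanding a two-block product by the Cauchy
identity is a standard device; see \cite{SW} for the two-block polynomials.
The closest earlier formula known to us is that of Lapointe and Morse
\cite[Theorem 1]{LM}, which treats a rectangular $\mu$ and is recovered in
the last section. Geometrically, a rectangle, its transpose and their common
square correspond to the two sides of a stratified Mukai flop and the variety
lying over both \cite{F} \cite{N}. No geometry is used below.

\section{Symmetric functions}

We collect the facts needed from \cite[Chapter I]{M}. Let $\FF$ be a field of
characteristic zero, $q\in\FF$ transcendental over $\Q$, and
$\La=\FF[p_1,p_2,\dotsc]$ the algebra of symmetric functions in $X$.
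Write $\DIW{N}$ for the dominant (weakly decreasing) vectors in $\Z^N$,
$\Pa{N}$ for those with nonnegative entries, and $|v|$ for the sum of the
entries of $v$. Partitions are padded with zeros as needed.

For variables $Z=(z_1,\dots,z_N)$ put $Z^*=(z_1^{-1},\dots,z_N^{-1})$,
$\rho=(N-1,\dots,1,0)$ and $J=\sum_{\sigma\in S_N}\sign(\sigma)\sigma$. Then
\begin{equation*}
 J(z^\rho)=z^\rho R(Z),\qquad\text{where}\quad
 R(Z)=\prod_{i<j}(1-z_j/z_i).
\end{equation*}
For every $v\in\Z^N$ the quotient $s_v[Z]=J(z^{v+\rho})/J(z^\rho)$ is a
symmetric Laurent polynomial with integer coefficients. It satisfies
$s_v[Z^*]=s_{v^*}[Z]$, where $v^*=(-v_N,\dots,-v_1)$. The Cauchy identity
\cite[I (4.3)]{M} states that for lists $U$ and $Y$ of $a$ and $b$ variables,
\begin{equation}\label{eq:cauchy}
 \Omega[UY]:=\prod_{i,j}\frac1{1-u_iy_j}
 =\sum_{\ka\in\Pa{\min(a,b)}}s_\ka[U]\,s_\ka[Y].
\end{equation}
One of the lists may be the infinite list $X$.

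Finally, $P[X+(q-1)Z^*]$ denotes the image of $P\in\La$ under the
$\FF$-algebra homomorphism $p_j\mapsto p_j+(q^j-1)p_j[Z^*]$.

\section{The operators and their linear combinations}

Following \cite{SZ}, where the notation is $H^q_v$, define operators $H_v$ on
$\La$ for $v\in\Z^N$ by
\begin{equation}\label{eq:def}
 H(Z)P=\sum_{v\in\Z^N}z^v\,H_vP=P[X+(q-1)Z^*]\,\Omega[ZX]\,R(Z).
\end{equation}
The empty vector gives the identity operator. Two properties are visible in
\eqref{eq:def}. First, $z^\rho H(Z)P$ is skew-symmetric in $Z$. Second, it is
a Laurent polynomial times a power series, so it has finitely many terms of
each total degree in $Z$.

By a \emph{series} we mean a formal sum
$g=\sum_{\delta\in\Z^N}g_\delta z^\delta$ with $g_\delta\in\FF$ in which only
finitely many total degrees occur. Series can be multiplied by Laurent
polynomials, and $S_N$ acts on them. Set
\begin{equation*}
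 \br{g}=\sum_{\delta\in\Z^N}g_\delta\,H_{\delta-\rho}.
\end{equation*}
By the second property this is a well-defined operator on $\La$. Once $P$ and
the total degrees are fixed, $\br{g}P$ involves only finitely many
coefficients of $g$. Hence the bracket may be applied term by term to the
infinite sums below, in which each monomial occurs finitely often.

\begin{lem}\label{le:skew} Let $g$ be a series.
\begin{enumerate}
\item $\br{\sigma g}=\sign(\sigma)\br{g}$ for $\sigma\in S_N$. In particular
$\br{g}=0$ if $g$ is symmetric in two of the variables.
\item $\br{g}=\sum_{\la\in\DIW{N}}J(g)\big|_{z^{\la+\rho}}\,H_\la$.
\item If $g$ is symmetric in a list $Y$ of $m$ consecutive variables and
$v\in\Z^m$, then $\br{z^\rho\,y^v g}=\br{z^\rho\,s_v[Y]\,g}$.
\end{enumerate}
\end{lem}
\begin{proof}
The operator $H_{\delta-\rho}$ is the coefficient of $z^\delta$ in the
skew-symmetric expression $z^\rho H(Z)$. This gives (1), and (2) follows by
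grouping the $\delta$ into $S_N$-orbits. For (3), note that $z^\rho$ is
$y^{(m-1,\dots,0)}$ times a monomial symmetric in $Y$. So by the definition of
$s_v$ the two series have the same antisymmetrization in $Y$. By (1) this
antisymmetrization multiplies the bracket by $m!$.
\end{proof}

The expansion in (2) is unique, even when it is infinite.

\begin{prop}\label{pp:indp}
Suppose $\sum c_\la H_\la=0$, where $c_\la\in\FF$ and $\la$ runs over the
elements of $\DIW{N}$ with $|\la|=d$. Then every $c_\la$ is zero.
\end{prop}
\begin{proof}
For a Laurent polynomial $F$ in $Z$ with coefficients in $\La$, let
\begin{equation*}
 c(F)=\sum_\la c_\la\,\bigl(F\,\Omega[ZX]\,J(z^\rho)\bigr)
 \coeff_{z^{\la+\rho}}.
\end{equation*}
The map $c$ is $\La$-linear, so by hypothesis it vanishes on the $\La$-span of
the elements $P[X+(q-1)Z^*]$. This span is a ring. It contains every
$p_j[Z^*]$ because $q^j\ne1$, and therefore it contains $(z_1\dotsm z_N)^{-m}$
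for all $m\ge0$. By \eqref{eq:cauchy},
\begin{equation*}
 0=c\bigl((z_1\dotsm z_N)^{-m}\bigr)
  =\sum_{\la_N\ge-m}c_\la\,s_{\la+(m^N)}[X].
\end{equation*}
Schur functions are linearly independent and $m$ is arbitrary.
\end{proof}

\section{Generalized Kostka polynomials}

Let $\eta=(\eta_1,\dots,\eta_t)$ be a composition of $N$. Cut $1,\dots,N$ into
consecutive blocks of these sizes, and cut $Z$ and $\gamma\in\Z^N$ accordingly
into pieces $Z^{(i)}$ and $\gamma^{(i)}$. Let $\Roots_\eta$ be the set of pairs
$i<j$ lying in different blocks, and put
\begin{equation*}
 B_\eta=\prod_{(i,j)\in\Roots_\eta}\frac1{1-qz_i/z_j},
\end{equation*}
expanded in powers of $q$. A vector is a sum of positive roots in only finitely
many ways, so $B_\eta$ is a series with coefficients in $\Z[q]$. The
generalized Kostka polynomials are defined by
\begin{equation*}
 J(z^{\gamma+\rho}B_\eta)/J(z^\rho)
 =\sum_{\la\in\DIW{N}}K_{\la\gamma\eta}(q)\,s_\la[Z].
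\end{equation*}
Equivalently, $K_{\la\gamma\eta}(q)$ is the coefficient of $z^{\la+\rho}$ in
$J(z^{\gamma+\rho}B_\eta)$.

\begin{thm}\label{th:kostka} For every $\gamma\in\Z^N$,
\begin{equation*}
 H_{\gamma^{(1)}}\dotsm H_{\gamma^{(t)}}
 =\br{z^{\gamma+\rho}B_\eta}
 =\sum_{\la\in\DIW{N}}K_{\la\gamma\eta}(q)\,H_\la .
\end{equation*}
\end{thm}
\begin{proof}
The substitution $X\mapsto X+(q-1)U^*$ multiplies $\Omega[VX]$ by the product
of $(1-v/u)/(1-qv/u)$ over $u\in U$ and $v\in V$, expanded in powers of the
$v$'s. In $H(Z^{(1)})\dotsm H(Z^{(t)})P$ this happens once for each pair of
blocks. The numerators complete $\prod_iR(Z^{(i)})$ to $R(Z)$, so
\begin{equation*}
 H(Z^{(1)})\dotsm H(Z^{(t)})
 =H(Z)\prod_{(i,j)\in\Roots_\eta}\frac1{1-qz_j/z_i}.
\end{equation*}
The coefficient of $z^\gamma$ gives the first equality. The second is
Lemma \ref{le:skew}(2).
\end{proof}

\section{Spans of twofold compositions}

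Let $k,n\ge0$ and $N=k+n$. Recall that $\GGG(k,n)$ is the $\Z[q]$-span of the
$H_\mu H_\nu$ with $\mu\in\Z^k$ and $\nu\in\Z^n$. Let $\GGG_\ge(k,n)$ be the
$\Z[q]$-span of those with $(\mu,\nu)\in\DIW{N}$.

\begin{thm}\label{th:incl}
If $k'+n'=k+n$ and $\min(k,n)\le\min(k',n')$, then
$\GGG(k,n)\subset\GGG(k',n')$.
\end{thm}

\begin{thm}\label{th:dom} $\GGG(k,n)=\GGG_\ge(k,n)$.
\end{thm}

Theorem \ref{th:dom} is \cite[Theorem 8]{SZ}. Theorem \ref{th:incl} contains
\cite[Theorems 9 and 10]{SZ}, which assert that $\GGG(k,n)=\GGG(n,k)$ and that
for $k>n$ one has $\GGG(k,n)\subset\GGG(k-1,n+1)$ and
$\GGG(n,k)\subset\GGG(n+1,k-1)$.

For $a+b\le N$, consider the product over the $a\times b$ rectangle in the
upper right corner of an $N\times N$ matrix:
\begin{equation*}
 C_{a,b}=\prod_{i\le a,\ j>N-b}\frac1{1-qz_i/z_j}.
\end{equation*}
Theorem \ref{th:kostka} gives $H_\mu H_\nu=\br{z^{(\mu,\nu)+\rho}C_{k,n}}$.
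Consequently
\begin{equation}\label{eq:span}
 \GGG(k,n)=\bigl\{\br{f\,C_{k,n}}\bigm|
 f\in\Z[q][z_1^{\pm1},\dots,z_N^{\pm1}]\bigr\}.
\end{equation}
For $\ka\in\Pa{r}$ with $2r\le N$, write
$\tilde\ka=(\ka_1,\dots,\ka_r,0,\dots,0,-\ka_r,\dots,-\ka_1)\in\DIW{N}$.

\begin{lem}\label{le:corner}
Let $a+b\le N$ and $r=\min(a,b)$. If a Laurent polynomial $f$ is symmetric in
the first $a$ variables and in the last $b$ variables, then
\begin{equation*}
 \br{z^\rho f\,C_{a,b}}
 =\sum_{\ka\in\Pa{r}}q^{|\ka|}\br{z^{\rho+\tilde\ka}f}
 =\br{z^\rho f\,C_{r,r}}.
\end{equation*}
\end{lem}
\begin{proof}
Let $U$ and $W$ be these two lists of variables. By \eqref{eq:cauchy},
$C_{a,b}=\sum_{\ka\in\Pa{r}}q^{|\ka|}s_\ka[U]\,s_{\ka^*}[W]$.
Lemma \ref{le:skew}(3), applied to $U$ and then to $W$, replaces
$s_\ka[U]\,s_{\ka^*}[W]$ by $u^\ka w^{\ka^*}=z^{\tilde\ka}$. This proves the
first equality. The second is the first with $a=b=r$.
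\end{proof}

\begin{proof}[Proof of Theorem \ref{th:incl}]
Let $U=(z_1,\dots,z_k)$, $W=(z_{k+1},\dots,z_N)$ and $r=\min(k,n)$. Since
$C_{k,n}$ is symmetric in $U$ and in $W$, Lemmas \ref{le:skew}(3) and
\ref{le:corner} give
\begin{equation}\label{eq:closed}
 H_\mu H_\nu=\br{z^\rho s_\mu[U]\,s_\nu[W]\,C_{k,n}}
            =\br{z^\rho s_\mu[U]\,s_\nu[W]\,C_{r,r}}.
\end{equation}
As $r\le k'$ and $r\le n'$, the series $C_{r,r}$ is $C_{k',n'}$ times a product
of factors $1-qz_i/z_j$. By \eqref{eq:span}, $H_\mu H_\nu\in\GGG(k',n')$.
\end{proof}

The proof also supplies the coefficients. Expand the Laurent polynomial
$s_\mu[U]\,s_\nu[W]\,C_{r,r}/C_{k',n'}$ and replace each monomial
$z^{(\alpha,\beta)}$, with $\alpha\in\Z^{k'}$ and $\beta\in\Z^{n'}$, by
$H_\alpha H_\beta$.

\begin{ex} To write $H_{(53)}H_{(2)}$ as an element of $\GGG(1,2)$, expand
\begin{equation*}
 (z_1^5z_2^3+z_1^4z_2^4+z_1^3z_2^5)\,z_3^2\,(1-qz_1/z_2).
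\end{equation*}
The result is
\begin{equation*}
 H_{(53)}H_{(2)}=H_{(3)}H_{(52)}
 +(1-q)\bigl(H_{(4)}H_{(42)}+H_{(5)}H_{(32)}\bigr)-q\,H_{(6)}H_{(22)}.
\end{equation*}
\end{ex}

For dominant weights we remove the last row and first column of the rectangle.

\begin{proof}[Proof of Theorem \ref{th:dom}]
If $k$ or $n$ is zero, use Lemma \ref{le:skew}(2). Otherwise, for
$\delta\in\Z^N$ put
\begin{equation*}
 \gap(\delta)=\max_{j>k}\delta_j-\min_{i\le k}\delta_i .
\end{equation*}
We show that $\br{z^\delta C_{k,n}}\in\GGG_\ge(k,n)$ by induction on
$e=\gap(\delta)$. By Lemma \ref{le:skew}(1) this bracket is alternating in the
first $k$ and in the last $n$ entries of $\delta$. So we may assume that both
groups of entries are strictly decreasing, and then $e=\delta_{k+1}-\delta_k$.
If $e<0$ then $\delta-\rho$ is dominant, as required.

Let $e\ge0$ and $y=z_k/z_{k+1}$. The series
$z^\delta(1+y+\dots+y^e)\,C_{k-1,n-1}$ is symmetric in $z_k$ and $z_{k+1}$, so
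its bracket is zero. That is, $\br{z^\delta D\,C_{k,n}}=0$, where
\begin{equation*}
 D=(1+y+\dots+y^e)\prod_{i\le k}(1-qz_i/z_{k+1})\prod_{j>k+1}(1-qz_k/z_j).
\end{equation*}
The constant term of $D$ is $1$. Every other monomial $z^\beta$ of $D$ has
$\beta_i\ge0$ for $i\le k$ and $\beta_j\le0$ for $j>k$, and has $\beta_k>0$ or
$\beta_{k+1}<0$. Since $\delta_k$ is the unique minimum of the first group and
$\delta_{k+1}$ the unique maximum of the second, $\gap(\delta+\beta)<e$. Thus
$\br{z^\delta C_{k,n}}$ is a $\Z[q]$-linear combination of brackets with
smaller gap.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The compositions in the definition of $\GGG_\ge(k,n)$ form a basis.
Indeed $K_{\la\gamma\eta}(0)=\delta_{\la\gamma}$ for dominant $\gamma$, so by
Proposition \ref{pp:indp} all coefficients of a $\Z[q]$-linear relation among
them are divisible by $q$, and hence by every power of $q$.
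\item The inequality in Theorem \ref{th:incl} is also necessary. Let
$r=\min(k,n)$. By \eqref{eq:closed} and Lemma \ref{le:corner}, $\la_{r+1}$ is
bounded above on the $H_\la$ that occur in any given element of $\GGG(k,n)$.
If $r'=\min(k',n')>r$, this fails for
$H_{(0^{k'})}H_{(0^{n'})}=\sum_{\ka\in\Pa{r'}}q^{|\ka|}H_{\tilde\ka}$.
\item The analogue of Theorem \ref{th:dom} for three or more factors is
recorded in \cite{SZ} as a conjecture of \cite{KKSW}. It is not proved here.
\end{enumerate}
\end{rem}

\section{Identities for rectangular weights}

Lemma \ref{le:corner} also accounts for the known identities involving
rectangles. With $f=z^{(a^k,b^n)}$ it reads
\begin{equation}\label{eq:rect}
 H_{(a^k)}H_{(b^n)}
 =\sum_{\ka\in\Pa{\min(k,n)}}q^{|\ka|}H_{(a^k,b^n)+\tilde\ka}.
\end{equation}

\begin{prop}[{\cite[Propositions 15--17]{SZ}}]
For $a\in\Z$ and $k,n\ge1$,
\begin{align*}
 H_{(a^k)}H_{(a^n)}&=H_{(a^n)}H_{(a^k)},\\
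 H_{(a^k)}H_{((a+1)^k)}&=q^kH_{((a+1)^k)}H_{(a^k)},\\
 H_{(a^k)}H_{(a^k)}&=H_{(a^{k+1})}H_{(a^{k-1})}
   +q^kH_{((a+1)^k)}H_{((a-1)^k)}.
\end{align*}
\end{prop}
\begin{proof}
For $a=b$ the sum in \eqref{eq:rect} is symmetric in $k$ and $n$. Now let
$k=n$. The terms with $\ka_k>0$ add up to $q^kH_{((a+1)^k)}H_{((b-1)^k)}$.
Those with $\ka_k=0$ vanish by Lemma \ref{le:skew}(1) if $b=a+1$, and add up to
$H_{(a^{k+1})}H_{(a^{k-1})}$ if $b=a$.
\end{proof}

\begin{prop}[{\cite[Theorem 1]{LM}}]
For $a\in\Z$, $r,m\ge0$ and $\nu\in\Z^r$,
\begin{equation*}
 H_{(a^{r+m})}H_\nu=\sum_{\ka\subset(m^r)}(-q)^{|\ka|}
 H_{(a^r)+\ka}\,H_{(a-\ka'_m,\dots,a-\ka'_1,\nu)},
\end{equation*}
where $\ka'$ is the conjugate of the partition $\ka$.
\end{prop}
\begin{proof}
Let $Y$ be the first $r$ variables and $V$ the next $m$. The dual Cauchy
identity \cite[I (4.3$'$)]{M} gives
\begin{equation*}
 C_{r,r}=C_{r,r+m}\prod_{i,j}(1-qy_i/v_j)
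 =C_{r,r+m}\sum_{\ka\subset(m^r)}(-q)^{|\ka|}s_\ka[Y]\,s_{\ka'}[V^*].
\end{equation*}
Substitute this in \eqref{eq:closed} and apply Lemma \ref{le:skew}(3) to $Y$,
$V$ and $W$.
\end{proof}

\end{document}
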